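\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Aset}{\mathcal A}
\newcommand{\Bop}{\mathbf B}
\newcommand{\Eop}{\mathbf E}
\newcommand{\Iop}{\mathbf I}
\newcommand{\Jop}{\mathbf J}
\newcommand{\Pop}{\mathbf P}
\newcommand{\Sop}{\mathbf S}
\newcommand{\Vop}{\mathbf V}
\newcommand{\oi}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title{Neumann series and the Klein-Gordon equation}
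\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the hyperbola $x_1x_2=1$, and consider the finite measures on
$\Gamma$, absolutely continuous with respect to arc length, whose Fourier
transforms vanish on the lattice-cross
$(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z)$. Canto-Mart\'in, Hedenmalm and
Montes-Rodr\'iguez proved that these measures form an infinite-dimensional space
when $\alpha\beta>1$, and that the same is true on one branch of $\Gamma$ when
$\alpha\beta>4$. Their proof rests on the spectral theory of Perron-Frobenius
operators. Here, we obtain both theorems from a single argument, less than a page
long, which uses only a Neumann series in $L^1$ and an integration by parts. The
idea is to solve for the derivative of the density. A short supplement recovers
their extension operators on functions of bounded variation as well.
\end{abstract}

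\maketitle

\section{Introduction}

\subsection{Background: Heisenberg uniqueness pairs}
One version of the uncertainty principle says that the Fourier transform of a
nonzero measure on a thin set cannot have too many zeros. Hedenmalm and
Montes-Rodr\'iguez \cite{HM1} gave it the following form. For a curve
$\Gamma\subset\R^2$ and a set $\Lambda\subset\R^2$, write $\AC(\Gamma;\Lambda)$
for the vector space of finite complex Borel measures $\mu$ on $\Gamma$ which have
a density with respect to arc length and satisfy
\[
\widehat\mu(\xi_1,\xi_2):=\int_\Gamma\e^{\imag\pi(\xi_1x_1+\xi_2x_2)}\,
\diff\mu(x_1,x_2)=0,\qquad(\xi_1,\xi_2)\in\Lambda.
\]
If this space is trivial, $(\Gamma,\Lambda)$ is called a \emph{Heisenberg
uniqueness pair}.

\subsection{Heisenberg uniqueness pairs for the hyperbola}
From now on, $\Gamma$ is the hyperbola $x_1x_2=1$, and $\Gamma_+$ is its branch in
the first quadrant. Then $\widehat\mu$ solves the Klein-Gordon equation
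$(\partial_{\xi_1}\partial_{\xi_2}+\pi^2)\widehat\mu=0$, and we ask it to vanish
on the lattice-cross
\[
\Lambda_{\alpha,\beta}=(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z),
\qquad\alpha,\beta>0.
\]
The thresholds for uniqueness were found in \cite{HM1} and \cite{HM2}. We quote
them for context only.

\begin{thml}[Hedenmalm, Montes-Rodr\'iguez]
The space $\AC(\Gamma;\Lambda_{\alpha,\beta})$ is trivial precisely when
$\alpha\beta\le1$.
\end{thml}

\begin{thml}[Hedenmalm, Montes-Rodr\'iguez]
The space $\AC(\Gamma_+;\Lambda_{\alpha,\beta})$ is trivial for $\alpha\beta<4$,
and has dimension $1$ for $\alpha\beta=4$.
\end{thml}

Our purpose is to give a simple proof of the two main theorems of Canto-Mart\'in,
Hedenmalm and Montes-Rodr\'iguez \cite{CHM}, which describe what happens beyond
these thresholds.

\begin{thm}\label{thm-full}
If $\alpha\beta>1$, then $\AC(\Gamma;\Lambda_{\alpha,\beta})$ has infinite
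dimension.
\end{thm}

\begin{thm}\label{thm-branch}
If $\alpha\beta>4$, then $\AC(\Gamma_+;\Lambda_{\alpha,\beta})$ has infinite
dimension.
\end{thm}

By duality, Theorem \ref{thm-full} says that for $\beta>1$, the weak-star closed
span of the functions $\e^{\imag\pi nx}$ and $\e^{\imag\pi n\beta/x}$, $n\in\Z$,
has infinite codimension in $L^\infty(\R)$. Theorem \ref{thm-branch} says the same
of $\e^{2\imag\pi nx}$ and $\e^{\imag\pi n\beta/x}$ in $L^\infty(\R_+)$ for
$\beta>2$.

\begin{rem}
The measures we construct have continuous densities, and in Theorem
\ref{thm-branch} they have compact support; see Theorem \ref{thm-main}. In
\cite{CHM}, the two theorems are deduced from more precise statements about
extension operators. We do not need those, but we reprove them in Theorem
\ref{thm-ext}.
\end{rem}

\subsection{Discussion of earlier proofs and of the method}
In \cite{CHM}, the problem is reduced to an equation for the Perron-Frobenius
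operator of a Gauss-type map. To solve it, the authors invoke the spectral
decomposition of Ionescu-Tulcea and Marinescu, show by a case analysis that the
iterates of any interval cover the phase space, and determine the eigenvalues on
the unit circle. For the branch, the argument is sketched. Giri \cite{Giri} adapted
this scheme to some shifted crosses. Recently, Wan \cite{Wan} treated all shifted
crosses for the branch, by means of a Lasota-Yorke inequality, Hennion's theorem,
and an analysis of the peripheral spectrum.

A second route is due to Radchenko and Ramos \cite{RR}, who prove non-uniqueness on
$\Gamma$ for general crosses with asymptotically large gaps. As finitely many
points may be added to such a cross, this also yields Theorem \ref{thm-full}. They
study the operator which links the values of $\widehat\mu$ on the two axes, relate
it to the radial Fourier transform in $\R^4$, and adapt the iterative construction
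of Kulikov, Nazarov and Sodin \cite{KNS}.

The proof below needs no dynamics, spectral theory, compactness or interpolation.
A Perron-Frobenius operator preserves mass, so it is never a strict contraction on
$L^1$. On \emph{derivatives}, however, the inversion $x\mapsto1/x$ gains a factor
$x^2$, at the price of a term of lower order. We make that term small by restarting
the primitive at every point of a fine grid, and then the equation is solved by a
Neumann series. Restarting costs finitely many linear conditions, which an
infinite-dimensional space can afford.

The ingredients have precedents. Periodization was used for this problem in
\cite{HM1} and \cite{CHM}. The gain on derivatives is the mechanism behind the
inequality of Lasota and Yorke \cite{LY}, and a fine partition is a standard way to
handle its lower order term; cf.\ \cite{Ry}. Solutions which are even or odd under
the underlying involution are familiar from Fourier interpolation \cite{RV}, and
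singular measures odd under inversion appear in \cite{RR}. What seems to be new is
the observation that these ingredients alone prove the theorems.

\subsection{Structure of the paper}
Section \ref{sec-pre} fixes a normalization, and Section \ref{sec-main} proves
Theorems \ref{thm-full} and \ref{thm-branch}. These two sections are complete in
themselves and cite nothing. In Section \ref{sec-ext}, we recover the extension
operators of \cite{CHM}. Section \ref{sec-final} deals with shifted crosses.

\section{The pre-annihilator space}\label{sec-pre}

\subsection{Normalization; some notation}
Functions defined on a subset of $\R$ are extended by zero, $\|\cdot\|_1$ is the
norm of $L^1(\R)$, and $\Iop$ is the identity operator. We put
\[
t:=\frac{2}{\sqrt{\alpha\beta}},\qquad e_n(x):=\e^{2\imag\pi nx/t},\qquad
\Jop f(x):=\frac1{x^2}\,f\Big(\frac1x\Big).
\]
The operator $\Jop$ is an isometry of $L^1(\R)$, with $\Jop^2=\Iop$ and
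$\int_\R\Jop f=\int_\R f$.

Parametrize $\Gamma$ by
$x\mapsto(\sqrt{\beta/\alpha}\,x,\sqrt{\alpha/\beta}\,x^{-1})$, $x\neq0$. The
finite absolutely continuous measures $\mu$ on $\Gamma$ are then the images of the
measures $f\,\diff x$ with $f\in L^1(\R)$, and
\[
\widehat\mu(\alpha n,0)=\int_\R fe_n,\qquad
\widehat\mu(0,\beta n)=\int_\R f(x)\,e_n(1/x)\,\diff x=\int_\R(\Jop f)\,e_n.
\]
So $\AC(\Gamma;\Lambda_{\alpha,\beta})$ is identified with the pre-annihilator
space
\[
\Aset_t:=\Big\{f\in L^1(\R):\ \int_\R fe_n=\int_\R(\Jop f)\,e_n=0
\ \text{ for all }n\in\Z\Big\},
\]
and $\AC(\Gamma_+;\Lambda_{\alpha,\beta})$ with the set of those $f\in\Aset_t$
which vanish on $\R_-$.

\subsection{Periodization}
Given an open interval $I$ of length $t$, let
\[
\Sop f(x):=1_I(x)\sum_{k\in\Z}f(x+kt),\qquad f\in L^1(\R).
\]
Then $\Sop$ is a projection of norm $1$ from $L^1(\R)$ onto $L^1(I)$, and
\begin{equation}\label{eq-per}
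\int_\R(\Sop f)\,w=\int_\R fw\qquad\text{for every bounded $t$-periodic function }w.
\end{equation}
In particular, $\Sop f=0$ implies that $\int_\R fe_n=0$ for all $n\in\Z$.

\section{Proofs of the main results}\label{sec-main}

\subsection{The construction}
Both theorems follow from one statement.

\begin{thm}\label{thm-main}
Let $K=[a,b]\subset\oi{-1,1}$ have length greater than $t$. Then $\Aset_t$ contains
an infinite-dimensional space of functions of the form $f=g-\Jop g$, where $g$ is
absolutely continuous on $\R$ and vanishes off $K$.
\end{thm}

\begin{proof}
Let $r:=\max(|a|,|b|)<1$, and choose $\delta>0$ with $r^2+2\delta<1$. Take a grid
$a=x_0<\dots<x_N=b$ with steps at most $\delta$. For $\varphi\in L^1(K)$, put
\[
\Vop\varphi(x):=\int_{x_{j-1}}^x\varphi\quad(x_{j-1}\le x<x_j),\qquad
\Bop\varphi:=\Jop\big(x^2\varphi+2x\Vop\varphi\big),
\]
with $\Vop\varphi=0$ off $K$. Integrating over each cell of the grid, we get
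$\|\Vop\varphi\|_1\le\delta\|\varphi\|_1$. As $\Jop$ is an isometry,
\[
\|\Bop\varphi\|_1\le(r^2+2\delta)\,\|\varphi\|_1.
\]
Let $\Sop$ be the periodization onto $I:=\oi{a,a+t}\subset K$. Then $\Sop\Bop$ acts
on $L^1(K)$ with norm less than $1$, so $\Iop+\Sop\Bop$ is invertible on $L^1(K)$,
by the Neumann series.

The functions $\psi=u-u(\cdot-t)$, with $u\in L^1([a,b-t])$, form an
infinite-dimensional subspace of $L^1(K)$ on which $\Sop$ vanishes. Hence the
functions $\varphi=(\Iop+\Sop\Bop)^{-1}\psi$ form an infinite-dimensional space
too, and since $\Sop^2=\Sop$, they satisfy
\begin{equation}\label{eq-key}
\Sop(\varphi+\Bop\varphi)=\Sop(\varphi+\Sop\Bop\varphi)=\Sop\psi=0.
\end{equation}
We keep only those $\varphi$ whose integral over each of the $N$ cells is zero.
They still form an infinite-dimensional space.

For such a $\varphi$, the function $g:=\Vop\varphi$ equals
$\int_{-\infty}^x\varphi$. So it is absolutely continuous, vanishes off $K$, and
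has $g'=\varphi$. The function $\Jop g$ vanishes on a neighborhood of $[-1,1]$, is
$O(x^{-2})$ at infinity, and is the composition of $x^2g$ with $x\mapsto1/x$. It is
therefore locally absolutely continuous, and the chain rule gives
\begin{equation}\label{eq-chain}
(\Jop g)'=-\Jop\big((x^2g)'\big)=-\Bop\varphi.
\end{equation}
Thus $f:=g-\Jop g$ has $f'=\varphi+\Bop\varphi$. By \eqref{eq-key},
$\int_\R f'e_n=0$ for all $n$, and an integration by parts gives $\int_\R fe_n=0$
for $n\ne0$. This holds for $n=0$ as well, because $\int_\R\Jop g=\int_\R g$. Since
$\Jop f=-f$, we conclude that $f\in\Aset_t$. Finally, the linear map
$\varphi\mapsto f$ is injective, as $f'=\varphi$ on $\oi{-1,1}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-full} and \ref{thm-branch}}
If $\alpha\beta>1$, then $t<2$, so $\oi{-1,1}$ contains a closed interval $K$ of
length greater than $t$, and Theorem \ref{thm-main} applies. If $\alpha\beta>4$,
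then $t<1$, so we may take $K\subset\oi{0,1}$. In that case, the functions
$g-\Jop g$ have compact support in $\R_+$. \qed

\section{The extension operators}\label{sec-ext}

\subsection{Purpose of the section; some notation}
It is also shown in \cite{CHM} that an element of the pre-annihilator may be
prescribed freely, among functions of bounded variation, on a certain middle
region. We now give a short proof of this refinement. The two cases are treated
together:
\[
\begin{array}{lllll}
\text{hyperbola:}&t<2,&r:=t/2,&I:=\oi{-r,r},&G:=\{x:\,r<|x|<1/r\};\\[2pt]
\text{branch:}&t<1,&r:=t,&I:=\oi{0,r},&G:=\oi{r,1/r}.
\end{array}
\]
In both cases $r<1$, the interval $I$ has length $t$, and the endpoints of its
translates $I+kt$ form the set $r+t\Z\subset r\Z$. For an open set $\Omega$, let
$\var_\Omega h$ be the total variation on $\Omega$ of the distributional derivative
of $h$. We give $\BV(\Omega)$ the norm $\|h\|_\BV:=\|h\|_1+\var_\Omega h$. For
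$\Omega=I$ and $\Omega=G$, this norm dominates $\|h\|_\infty$ and $\var_\R h$, up
to a constant factor.

\begin{thm}\label{thm-ext}
There are a linear operator $\Eop:\BV(G)\to\Aset_t$ and a constant $C$ such that
for all $g\in\BV(G)$,
\[
\Eop g=g\ \text{ a.e.\ on }G,\qquad
|\Eop g(x)|\le\frac{C\,\|g\|_\BV}{1+x^2}\ \text{ a.e.\ on }\R.
\]
In the case of the branch, $\Eop g$ vanishes on $\R_-$.
\end{thm}

In the variable $x/r$, the set $G$ becomes $\{1<|x|<\beta\}$ for the hyperbola with
$\alpha=1$, and $\oi{1,\gamma}$ for the branch with $\alpha=2$, $\beta=2\gamma$.
Moreover, the estimate makes $\Eop$ bounded into $L^1(\R)$ and into
$L^2(\R,(1+x^2)\diff x)$. So Theorem \ref{thm-ext} contains Theorems 8.2 and 8.6
and Proposition 8.3 of \cite{CHM}.

We use one standard fact, the stability of the index
\cite[Chapter IV, Theorem 5.17]{Kato}: \emph{along a norm-continuous path of
bounded operators on a Banach space, each with closed range and finite-dimensional
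kernel, the index $\dim\ker-\operatorname{codim}\operatorname{ran}$ is constant.}

\subsection{The Perron-Frobenius operator at the points $\pm1$}
Let $\Sop$ be the periodization onto $I$, and put $\Pop h:=\Sop\Jop h$ for
$h\in L^1(I)$. Then $\|\Pop h\|_1\le\|h\|_1$ and $\int\Pop h=\int h$. We write
\[
X_+:=\BV(I),\qquad X_-:=\Big\{h\in\BV(I):\ \int_Ih=0\Big\}.
\]

\begin{lem}\label{lem-index}
The operator $\Iop\pm\Pop$ is bounded on $X_\pm$, and is Fredholm of index $0$.
\end{lem}

\begin{proof}
Summing over the translates of $I$, we have $\var_I\Sop f\le\var_\R f$. Also,
$\Jop h$ vanishes near $0$, and is the composition of $x^2h$ with a map which is
monotone on each half-line. By the product rule,
\[
\var_I\Pop h\le\var_\R\Jop h\le\var_\R(x^2h)\le r^2\var_\R h+2\|h\|_1.
\]
So $\Pop$ acts boundedly on $X_+$ and on $X_-$. Choose $\delta>0$ with
$r^2+3\delta<1$, and cut $I$ into finitely many cells of length at most $\delta$.
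Let $Y$ consist of those $h\in\BV(I)$ which have integral $0$ over each cell and
limit $0$ at both endpoints of $I$. This is a closed subspace of finite codimension
in $X_\pm$. For $h\in Y$ we have $\var_\R h=\var_Ih$ and
$\|h\|_1\le\delta\var_Ih$, whence
\[
\|\Pop h\|_\BV\le(r^2+3\delta)\,\|h\|_\BV,\qquad h\in Y.
\]
For $-1\le\lambda\le1$, the operator $\Iop+\lambda\Pop$ is thus bounded below on
$Y$, so it has closed range and finite-dimensional kernel on $X_\pm$. Its index is
independent of $\lambda$, and equals $0$ at $\lambda=0$.
\end{proof}

The next lemma takes the place of Section 7 of \cite{CHM}. Following the longest
interval is a classical device for expanding maps; cf.\ \cite{LiY}.

\begin{lem}\label{lem-inj}
The operator $\Iop\pm\Pop$ is injective on $X_\pm$.
\end{lem}

\begin{proof}
Suppose that $h\in X_\pm$ is nonzero and $\Pop h=\mp h$. We may assume that $h$ is
real. In both cases $\int h=0$, since $\Pop$ preserves integrals. Let $s$ be the
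$t$-periodic extension of $\operatorname{sign}h$ from $I$ to $\R$. By
\eqref{eq-per},
\[
\int_I|h|=\mp\int_I(\Pop h)\,s=\mp\int_Ih(x)\,s(1/x)\,\diff x.
\]
As $|s|\le1$, it follows that $s(1/x)=\mp s(x)$ for almost every $x\in I$ with
$h(x)\neq0$.

Call a nonempty open interval \emph{definite} if $s=1$ a.e.\ on it, or $s=-1$ a.e.\
on it. We have just seen that if $U\subset I\setminus\{0\}$ is definite, then so is
$1/U$. Since $\int h=0$, no definite interval contains a translate $I+kt$.

The function $h$ is nonzero at some point of continuity, so $I$ has definite
subintervals. The maximal ones are pairwise disjoint, so there is a longest one,
say $U=\oi{p,q}$. If $0\in[p,q]$, then inversion produces a definite half-line,
which is impossible. So $0<pq<1$, and $W:=1/U$ is a definite interval of length
\[
|W|=\frac{|U|}{pq}>|U|.
\]
By the choice of $U$ and the periodicity of $s$, the interval $W$ does not lie
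inside any $I+kt$. Nor does it contain one, so it contains exactly one point $c$ of
$r+t\Z$. Now $c\in r\Z$ and $|c|>1/r>r$, which gives $|c|\ge2r$. As $1/c\in U$, one
endpoint of $U$ has modulus less than $1/(2r)$, while the other has modulus at most
$r$. Hence $pq<\frac12$, and $|W|>2|U|$. One of the two components of
$W\setminus\{c\}$ is then longer than $U$. It is definite and lies inside some
$I+kt$, which contradicts the choice of $U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ext}}
By Lemmas \ref{lem-index} and \ref{lem-inj}, $\Iop\pm\Pop$ has a bounded inverse on
$X_\pm$. The operator $\Jop$ acts boundedly on $\BV(G)$. Given $g\in\BV(G)$, put
$g_\pm:=\frac12(g\pm\Jop g)$. Then $\Sop g_\pm\in X_\pm$, because $\int g_-=0$. We
define
\[
h_\pm:=-(\Iop\pm\Pop)^{-1}\Sop g_\pm,\qquad
f_\pm:=g_\pm+h_\pm\pm\Jop h_\pm,\qquad\Eop g:=f_++f_-.
\]
Then $\Sop f_\pm=\Sop g_\pm+(\Iop\pm\Pop)h_\pm=0$ and $\Jop f_\pm=\pm f_\pm$, so
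$f_\pm\in\Aset_t$. The three terms of $f_\pm$ live on the disjoint sets $G$, $I$
and $\{|x|>1/r\}$, so $\Eop g=g$ on $G$. The estimate holds because
$\|g_\pm\|_\infty$ and $\|h_\pm\|_\infty$ are at most a constant times $\|g\|_\BV$,
while $|\Jop h_\pm(x)|\le x^{-2}\|h_\pm\|_\infty$. In the case of the branch, every
term vanishes on $\R_-$. \qed

\section{Final remarks}\label{sec-final}

\subsection{Shifted lattice-crosses}
The argument of Section \ref{sec-main} also works when the two arms of the cross
are shifted to $\alpha(\Z+\theta_1)\times\{0\}$ and
$\{0\}\times\beta(\Z+\theta_2)$, with $\theta_1,\theta_2\in\R$. Keep $K$, $I$,
$\Vop$ and $\Bop$ as in the proof of Theorem \ref{thm-main}, and use the norm one
projections
\[
\Sop_jf(x):=1_I(x)\sum_{k\in\Z}\e^{2\imag\pi k\theta_j}f(x+kt),\qquad j=1,2.
\]
If $\Sop_jf=0$, then $\int_\R fe_\nu=0$ for all $\nu\in\Z+\theta_j$. The kernel of
$\Sop_j$ in $L^1(K)$ has infinite dimension, as it contains
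$u-\e^{-2\imag\pi\theta_j}u(\cdot-t)$ for every $u\in L^1([a,b-t])$. By the Neumann
series, the map
\[
(\varphi_1,\varphi_2)\mapsto
(\varphi_1+\Sop_1\Bop\varphi_2,\ \varphi_2+\Sop_2\Bop\varphi_1)
\]
is invertible on $L^1(K)\oplus L^1(K)$. Take the preimage of
$\ker\Sop_1\oplus\ker\Sop_2$, and put $f:=\Vop\varphi_1-\Jop\Vop\varphi_2$. Impose
the finitely many conditions that $\varphi_1,\varphi_2$ have integral $0$ over each
cell and that $\int_\R f=0$. By \eqref{eq-chain}, $\Sop_1(f')=0$ and
$\Sop_2((\Jop f)')=0$, so an integration by parts shows that the corresponding
$\widehat\mu$ vanishes on both arms. As $f$ determines $(\varphi_1,\varphi_2)$,
Theorems \ref{thm-full} and \ref{thm-branch} hold for all shifts. For the branch,
this reproves part (iii) of Theorem 1.1 of Wan \cite{Wan}.

\end{document}
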